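# A Lossy Bosonic Memory Channel with and without Entangled Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical capacity of the lossy bosonic memory channel of Pilyavets, Zborovskii and Mancini when codewords are not entangled across channel uses. Coherent states are optimal among all separable inputs, Gaussian or not. At every positive energy and nonzero memory strength, this capacity lies strictly below the unrestricted one. We also find the separable capacities for heterodyne and homodyne decoding, with the same strict separation. Above an explicit energy, codewords that entangle at most $L$ uses miss the capacity by an amount of exact order $1/L$. These results follow from a Gaussian optimality theorem for every Gaussian channel whose inputs are required to be products over a partition of the modes.

## I. INTRODUCTION

When the noise on successive uses of a quantum channel is correlated, the sender may gain by entangling those uses (see [2] for a review). For bosonic channels this possibility was first examined in Refs. [3,4]. Pilyavets, Zborovskii and Mancini [1] then introduced a lossy channel whose memory can be followed over any number of uses. They maximized the Holevo-$\chi$ quantity, and the heterodyne and homodyne rates, over a two-parameter Gaussian family, and found that its best member is entangled. Later works enlarged the family and compared entangled with local Gaussian schemes [5–7].

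To measure the gain in terms of capacities, one must optimize over all inputs and also over all separable inputs. The first problem is now solved. Following Refs. [8,9], Adesso, Lami and Giovannetti [10] obtained the unrestricted capacity of this model, and Gao and Adesso [11] proved Gaussian optimality for every multimode Gaussian channel.

These theorems do not settle the second problem, because they compare an input with all Gaussian states of smaller covariance, entangled ones included. For a product of sufficiently excited number states entering the channel of Ref. [1], they bound the output entropy only by zero. We will see that it grows linearly with the number of uses. The closest sharp results for independent inputs that we know of concern particular two-party mixings: Lieb's entropy bound for ambiguity functions [12] and the entropy photon-number inequality [13].

Here we prove Gaussian optimality for any Gaussian channel under any product constraint on its input (Theorems 1 and 2). The case without a product constraint is that of Ref. [11], and our proof does not rely on it. For the memory channel we obtain the exact separable capacity, Eq. (17), and a strict entanglement advantage at all energies, Eq. (19). We also find the cost of bounded entanglement depth, Eq. (21).

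Section II fixes the setting and Section III recalls the model. Section IV treats the Holevo-$\chi$ quantity, Section V treats conventional decodings, and Section VI concludes. Appendix A proves the entropy inequality, and Appendix B contains the coding and limiting arguments.

## II. BOSONIC GAUSSIAN CHANNELS

For $n$ modes let $\mathbf x=(q_1,\dots,q_n,p_1,\dots,p_n)^\top$, with symplectic form $\Sigma$. A state $\rho$ has mean $\mathbf d$ and covariance matrix $V_\rho$, which is $I/2$ for the vacuum. Its mean photon number is $(\operatorname{Tr}V_\rho+|\mathbf d|^2-n)/2$, always assumed finite. Logarithms are natural, and

$$g(x)=(x+1)\log(x+1)-x\log x,\qquad G(\nu)=g(\nu-\tfrac12).$$

A Gaussian state whose covariance $V$ has symplectic eigenvalues $\nu_k$ has entropy $S[V]=\sum_kG(\nu_k)$. We call $V$ *faithful* if all $\nu_k>1/2$. A Gaussian channel $\Phi$, and its output entropy $f$ on Gaussian inputs, are given by

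$$\mathbf d\mapsto X\mathbf d,\qquad V\mapsto XVX^\top+Y,\qquad f(V):=S[XVX^\top+Y].\tag{1}$$

We write $\Phi_\epsilon$ and $f_\epsilon$ when $Y$ is replaced by $Y+\epsilon I$. For $\epsilon>0$, all output covariances of $\Phi_\epsilon$ are faithful.

We use three standard facts.

(a) $S[V]$ is the largest entropy at covariance $V$, and it is concave and nondecreasing in $V$ [14]. For faithful $V$, the Gaussian state is proportional to $\exp(-\mathbf x^\top K\mathbf x)$, where $K>0$ is the gradient of $S[\cdot]$ at $V$. Positivity of relative entropy gives

$$S(\rho)\le S[V]+\operatorname{Tr}K(V_\rho-V).\tag{2}$$

(b) A Gaussian channel is a Gaussian unitary on the input and a vacuum ancilla, followed by a partial trace [15]. Local Gaussian unitaries bring a pure bipartite Gaussian state to a product of two-mode squeezed vacua and vacua [16].

(c) Entropy is continuous on sets of bounded mean photon number, and relative entropy is lower semicontinuous [17].

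Let $\mathcal P$ be a partition of the input modes into blocks. A state is *$\mathcal P$-separable* if it is a mixture, possibly continuous, of pure states that are products over the blocks. Let $\Gamma_{\mathcal P}$ be the set of covariances of pure Gaussian product states. Call $Z$ *admissible* if it is real, symmetric, block diagonal with respect to $\mathcal P$, and anticommutes with $\Sigma$. For $\gamma\in\Gamma_{\mathcal P}$, the curve

$$\gamma_t=\gamma^{1/2}e^{tZ}\gamma^{1/2}\tag{3}$$

then stays in $\Gamma_{\mathcal P}$. A function is *stationary* at $\gamma$ if its derivative at $t=0$ vanishes along all these curves.

For an ensemble $\{P(d\alpha),\rho_\alpha\}$ with average $\bar\rho$, the Holevo quantity is

$$\chi=S(\Phi(\bar\rho))-\int P(d\alpha)\,S(\Phi(\rho_\alpha)).\tag{4}$$

Let $\chi_{\mathcal P}(\Phi,E)$ be its supremum over ensembles of $\mathcal P$-separable states whose average has mean photon number at most $E$. A *Gaussian ensemble* $(\gamma,V)$ displaces a seed $\gamma\in\Gamma_{\mathcal P}$ by a centered Gaussian vector of covariance $V\ge0$. Its members are product states for every $V$, and it gives $\chi=f(\gamma+V)-f(\gamma)$.

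## III. THE MEMORY MODEL

In the model of Ref. [1], each of $n$ input modes meets an environment mode at a beam splitter of transmissivity $\eta$. The resulting channel $\mathcal L_n$ has

$$X=\sqrt\eta\,I,\qquad Y=(1-\eta)V_{env},\qquad V_{env}=\frac12\begin{pmatrix}e^{s\Omega}&0\\0&e^{-s\Omega}\end{pmatrix},\tag{5}$$

where $\Omega_{jk}=1$ if $|j-k|=1$ and is zero otherwise. We assume $0<\eta<1$ and $s\ne0$. Codewords have mean photon number at most $nN$, with $N>0$.

A capacity is the supremum of the rates achievable with vanishing error as $n\to\infty$. Appendix B shows that for $\mathcal P_n$-separable codewords and arbitrary collective decoding it equals

$$\liminf_{n\to\infty}\frac1n\chi_{\mathcal P_n}(\mathcal L_n,nN).\tag{6}$$

We write $C$ for the unrestricted capacity, and $C_{sep}$ for the capacity when each use is its own block.

The eigenvalues of $s\Omega$ are $z_k=2s\cos\xi_k$, with $\xi_k=\pi k/(n+1)$ [1]. A passive transformation therefore splits $\mathcal L_n$ into normal modes with environment covariances $\frac12\operatorname{diag}(e^{z_k},e^{-z_k})$. On one normal mode, the seed $\frac12\operatorname{diag}(e^\tau,e^{-\tau})$ with modulation $\operatorname{diag}(m_+,m_-)$ gives the rate

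$$G\Big(\sqrt{(u_++\eta m_+)(u_-+\eta m_-)}\Big)-G\big(\sqrt{u_+u_-}\big),\qquad u_\pm=\frac{\eta e^{\pm\tau}+(1-\eta)e^{\pm z}}2.\tag{7}$$

Let $R(z,x)$ be its maximum over $\tau$ and $m_\pm\ge0$ subject to $\cosh\tau-1+m_++m_-\le2x$. The result of Ref. [10] for this model is

$$C=\sup_{x(\cdot)}\frac1\pi\int_0^\pi R\big(2s\cos\xi,x(\xi)\big)\,d\xi,\tag{8}$$

where the supremum runs over *allocations* $x(\xi)\ge0$ with $\pi^{-1}\int_0^\pi x\,d\xi\le N$.

With $I_0$ the modified Bessel function, define

$$\begin{gathered}\nu_*=\eta\big(N+\tfrac12\big)+\tfrac12(1-\eta)I_0(2s),\\ N_1=\frac{1-\eta}{2\eta}\big[e^{2|s|}-I_0(2s)\big],\qquad N_2=N_1+\frac{e^{2|s|}-1}2.\end{gathered}\tag{9}$$

The condition $N\ge N_2$ is equivalent to $\nu_*\ge e^{2|s|}/2$. In that range the seed $V_{env}$, whose output is pure, can be modulated to give a thermal average output. Hence [5,10]

$$C=G(\nu_*)\qquad(N\ge N_2).\tag{10}$$

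The passage to normal modes does not preserve separability, so it does not reduce $C_{sep}$ to a single-mode problem.

## IV. THE HOLEVO-$\chi$ QUANTITY

### A. Gaussian optimality for product inputs

In this subsection $\Phi$ is any Gaussian channel and $\mathcal P$ is any partition. The following inequality is proved in Appendix A.

**Theorem 1.** *Let $H\ge0$ be a real symmetric matrix. Suppose that $\gamma\in\Gamma_{\mathcal P}$ has a faithful output and is a stationary point of $f(\cdot)+\operatorname{Tr}(H\,\cdot)$. Then every $\mathcal P$-separable state $\rho$ satisfies*

$$S(\Phi(\rho))+\operatorname{Tr}HV_\rho\ge f(\gamma)+\operatorname{Tr}H\gamma.\tag{11}$$

Apply this to $\Phi_\epsilon$ with $H=\epsilon I$, at a minimizer of $f_\epsilon(\gamma)+\epsilon\operatorname{Tr}\gamma$ on $\Gamma_{\mathcal P}$. A minimizer exists because the sublevel sets are compact. Using $f_\epsilon\ge f$ and letting $\epsilon\to0$ by fact (c), we obtain

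$$S(\Phi(\rho))\ge\inf_{\gamma\in\Gamma_{\mathcal P}}f(\gamma)\qquad\text{for every $\mathcal P$-separable }\rho.\tag{12}$$

Call an orthogonal matrix $O$ a *symmetry* if it meets two conditions. First, $O\Sigma O^\top=\pm\Sigma$, and $O$ maps the phase space of each block onto that of a block. Second, there is an orthogonal $O'$ with $O'\Sigma O'^\top=\pm\Sigma$, $XO=O'X$ and $O'YO'^\top=Y$. The map $V\mapsto OVO^\top$ then preserves $f$, $f_\epsilon$, $\Gamma_{\mathcal P}$ and admissibility.

**Theorem 2.** *For every $E>0$,*

$$\chi_{\mathcal P}(\Phi,E)=\max\big\{f(\gamma+V)-f(\gamma):\ \gamma\in\Gamma_{\mathcal P},\ V\ge0,\ \operatorname{Tr}(\gamma+V)\le2E+n\big\}.\tag{13}$$

*Given a compact group of symmetries, the maximum is attained at an invariant pair $(\gamma,V)$.*

*Proof.* Gaussian ensembles attain the right side. It suffices to bound every ensemble by the maximum over invariant feasible pairs. These form a compact set containing $(I/2,\,EI/n)$. We may assume $X\ne0$.

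We first work with $\Phi_\epsilon$ and omit the subscript. Let $(\gamma,V)$ be an invariant maximizer. The gradient of $f$ is everywhere positive semidefinite and nonzero, so the maximum is positive and $V\ne0$. Let $K_0$ and $K_1$ be the gradients of $f$ at $\gamma$ and $\gamma+V$. Let $\lambda>0$ be the largest eigenvalue of $K_1$, let $\Pi$ be its eigenprojector, and put $H=\lambda I-K_1\ge0$. All these matrices are invariant.

Adding a small multiple of $\Pi$ to $V$ increases the objective, so the energy constraint is tight. Moving $V$ toward $(\operatorname{Tr}V/\operatorname{Tr}\Pi)\,\Pi$ changes the objective at the rate $\operatorname{Tr}HV\ge0$. Hence $\operatorname{Tr}HV=0$.

Now follow the curve (3) with an invariant $Z$, and rescale $V$ to keep the energy fixed. Since $\operatorname{Tr}K_1V=\lambda\operatorname{Tr}V$, the derivative of the objective is

$$-\operatorname{Tr}\big[(K_0+H)\,\gamma^{1/2}Z\gamma^{1/2}\big],$$

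and it must vanish. This expression is unchanged when $Z$ is averaged over the group, so it vanishes for every admissible $Z$ (the principle of symmetric criticality [18]). Thus $\gamma$ and $H$ satisfy the hypotheses of Theorem 1.

Take any allowed ensemble and put $\bar V=V_{\bar\rho}$. Then $\int P(d\alpha)V_{\rho_\alpha}\le\bar V$ and $\operatorname{Tr}\bar V\le2E+n$. Equations (2) and (11) give

$$\begin{aligned}\chi&\le f(\gamma+V)+\operatorname{Tr}K_1(\bar V-\gamma-V)-f(\gamma)+\operatorname{Tr}H(\bar V-\gamma)\\&=f(\gamma+V)-f(\gamma)+\lambda\operatorname{Tr}(\bar V-\gamma-V)\\&\le f(\gamma+V)-f(\gamma).\end{aligned}$$

Finally let $\epsilon\to0$. The Holevo quantity of a fixed ensemble is an average of relative entropies, so it is lower semicontinuous. Also $f_\epsilon\to f$ uniformly on the feasible set. The bound therefore holds for $\Phi$. ∎

### B. Separable codewords

We return to $\mathcal L_n$. The matrix $J=\operatorname{diag}((-1)^j)$ anticommutes with $\Omega$. It follows that the rotations

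$$O_\vartheta=\begin{pmatrix}I\cos\vartheta&-J\sin\vartheta\\J\sin\vartheta&I\cos\vartheta\end{pmatrix}\tag{14}$$

commute with $V_{env}$ and are symmetries. They turn the phases of even and odd uses in opposite directions.

Suppose that no block of $\mathcal P$ contains both an even and an odd use. This includes the partition into single uses. On each block $O_{\pi/2}=\pm\Sigma$, so an invariant seed obeys $\Sigma\gamma\Sigma^\top=\gamma$. Purity gives $\Sigma\gamma\Sigma^\top=\gamma^{-1}/4$, and hence $\gamma=I/2$. By Theorem 2, coherent states are optimal for every $n$ and $N$.

It remains to maximize $f(I/2+V)$, which can now be done in the normal modes. By subadditivity, deleting the entries of $V$ between different normal modes does not lower the entropy. Deleting a remaining $qp$ entry does not lower the single-mode determinant. We may thus use Eq. (7) with $\tau=0$, and obtain

$$\chi_{\mathcal P}(\mathcal L_n,nN)=\max\Big\{\sum_{k=1}^nR_0(z_k,x_k):\ x_k\ge0,\ \sum_kx_k\le nN\Big\}.\tag{15}$$

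Here $R_0$ results from filling the quieter quadrature first. With $w_\pm=[\eta+(1-\eta)e^{\pm|z|}]/2$, it is

$$\begin{aligned}R_0(z,x)&=G(\bar\nu(z,x))-G(\nu(z)),\\ \nu(z)&=\sqrt{w_+w_-}=\tfrac12\sqrt{1+4\eta(1-\eta)\sinh^2(z/2)},\\ \bar\nu(z,x)&=\begin{cases}\sqrt{w_+(w_-+2\eta x)},&2\eta x\le w_+-w_-,\\ \tfrac12(w_++w_-)+\eta x,&2\eta x\ge w_+-w_-.\end{cases}\end{aligned}\tag{16}$$

Letting $n\to\infty$ (Appendix B) gives the separable capacity at every energy:

$$\boxed{\,C_{sep}=\max_{x(\cdot)}\frac1\pi\int_0^\pi R_0\big(2s\cos\xi,x(\xi)\big)\,d\xi.\,}\tag{17}$$

The optimal $x(\xi)$ maximizes $R_0(2s\cos\xi,x)-\lambda x$, with $\lambda$ chosen so that the mean allocation is $N$.

To compare Eqs. (8) and (17), fix $x>0$ and $z\neq0$. Exchanging the quadratures if necessary, take $z>0$. The optimal modulation in Eq. (16) has $m_->m_+$, and the variances $\bar w_\pm=w_\pm+\eta m_\pm$ satisfy

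$$0\le\bar w_+-\bar w_-<w_+-w_-.$$

Squeeze the seed by a small $\tau$, and take the cost $\cosh\tau-1=O(\tau^2)$ out of $m_-$. The derivative of the rate (7) at $\tau=0$ is

$$\frac\eta4\left[\frac{G'(\nu)}{\nu}(w_+-w_-)-\frac{G'(\bar\nu)}{\bar\nu}(\bar w_+-\bar w_-)\right].\tag{18}$$

This is positive, because $\bar\nu>\nu>1/2$ and $G'(\nu)/\nu$ is positive and decreasing. Thus $R(z,x)>R_0(z,x)$ whenever $x>0$ and $z\ne0$. Inserting the optimal allocation of Eq. (17) into Eq. (8), we conclude that

$$\boxed{\,C_{sep}<C\quad\text{for all }N>0,\ s\ne0,\ 0<\eta<1.\,}\tag{19}$$

For $N\ge N_1$, the allocation with $\bar\nu\equiv\nu_*$ puts every mode on the second branch of Eq. (16). All modes then have the same slope $\eta G'(\nu_*)$, so this allocation is optimal:

$$C_{sep}=G(\nu_*)-\Delta,\qquad\Delta=\frac1\pi\int_0^\pi G\Big(\tfrac12\sqrt{1+4\eta(1-\eta)\sinh^2(s\cos\xi)}\Big)d\xi.\tag{20}$$

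For $N\ge N_2$, entanglement therefore adds exactly $\Delta$ to the capacity, independently of $N$.

The memoryless capacity is $g(\eta N)$ [19], and $G(\nu_*)-g(\eta N)$ is positive and tends to zero as $N\to\infty$. So $C_{sep}<g(\eta N)<C$ for all large $N$. In that regime the gain over the memoryless channel reported in Ref. [1] is impossible without entanglement.

### C. Codewords of bounded entanglement depth

A state has *depth at most $L$* if it is a mixture of pure states, each a product over blocks of at most $L$ uses. The blocks need not be consecutive and may vary from state to state. Let $C^{(L)}$ be the capacity with such codewords. We show that for $N>N_2$ and every $L\ge1$,

$$\boxed{\,\frac{c_1}L\le C-C^{(L)}\le\frac{c_2}L.\,}\tag{21}$$

The positive constants $c_1,c_2$, and all implied constants in this subsection, depend only on $\eta$ and $s$.

For a pure covariance $\gamma$, the matrix $M=V_{env}^{-1/2}\gamma V_{env}^{-1/2}$ is positive and symplectic. Write its eigenvalues as $e^{\pm t_k}$ with $t_k\ge0$. The symplectic map $(2V_{env})^{-1/2}$ turns the output covariance into $[\eta M+(1-\eta)I]/2$, so

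$$f(\gamma)=\sum_{k=1}^nG(\nu(t_k)).\tag{22}$$

Put $\nu_{*,n}=\eta(N+\frac12)+(1-\eta)\operatorname{Tr}V_{env}/(2n)$, which tends to $\nu_*$. The energy constraint bounds the entropy of the average output by $nG(\nu_{*,n})$.

*Lower bound.* Let $\gamma\in\Gamma_{\mathcal P}$, where all blocks have size at most $L$. We have $G(\nu(t))\ge\log(2\nu(t))\ge c\min(t^2,1)$ for some $c>0$. Split the spectrum of $M-I$ according to whether $t_k>1$. Since $\|V_{env}\|\le e^{2|s|}/2$, this writes $\gamma-V_{env}$ as a matrix of rank $O(f(\gamma))$ plus a matrix of squared Hilbert–Schmidt norm $O(f(\gamma))$.

Let $D$ multiply all quadratures of each block by a sign. Then $D\gamma D=\gamma$, so

$$\Xi:=V_{env}-DV_{env}D=D(\gamma-V_{env})D-(\gamma-V_{env})$$

has a decomposition of the same kind. If $\Xi=\Xi_1+\Xi_2$, the Eckart–Young theorem gives $\|\Xi\|_2^2\le(\operatorname{rank}\Xi_1)\|\Xi\|^2+\|\Xi_2\|_2^2$. As $\|\Xi\|\le e^{2|s|}$, we get $\|\Xi\|_2^2=O(f(\gamma))$.

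At least $n/L-1$ pairs $(j,j+1)$ join different blocks. By averaging over the signs, some $D$ gives opposite signs to at least half of these pairs. For each such pair, $|\Xi_{j,j+1}|=|(e^{s\Omega})_{j,j+1}|\ge|s|$, because only odd powers of $\Omega$ contribute to this entry and their contributions have the same sign. Therefore

$$f(\gamma)\ge c_1(n/L-1).$$

By Eq. (12) and concavity of entropy, the same bound holds for the output entropy of every state of depth at most $L$. Every allowed ensemble then has $\chi\le nG(\nu_{*,n})-c_1(n/L-1)$. The Holevo bound, Fano's inequality and Eq. (10) give the left side of Eq. (21).

*Upper bound.* Cut the chain into consecutive blocks of length $L$, the last possibly shorter. Obtain $\Omega_L$ from $\Omega$ by deleting the entries between blocks, and take $\gamma=\frac12\operatorname{diag}(e^{s\Omega_L},e^{-s\Omega_L})$.

We have $\|\Omega_L\|\le2$ and $\|\Omega-\Omega_L\|_1\le2n/L$. Hence $t_k\le4|s|$, and Duhamel's formula gives $\sum_kt_k\le\|M-I\|_1=O(n/L)$. On this bounded range $G(\nu(t))=O(t)$, so $f(\gamma)\le c_2n/L$.

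Define the modulation by $\eta V=\nu_{*,n}I-\eta\gamma-(1-\eta)V_{env}$. For large $n$ it is positive, because $\nu_*>e^{2|s|}/2$, and it meets the energy constraint. The ensemble $(\gamma,V)$ has $\chi\ge nG(\nu_{*,n})-c_2n/L$. Equation (6) gives the right side of Eq. (21).

Large depth alone is not enough. By Section IV B, entangling all even uses with one another, and all odd uses with one another, gains nothing over $C_{sep}$.

## V. CONVENTIONAL DECODINGS

Now let the receiver heterodyne or homodyne each use and then decode classically. For a Gaussian input of covariance $V$, the outcome $\mathbf y$ is Gaussian with covariance $TVT^\top+Y_0$, where $T$ and $Y_0$ are given below.

To apply Theorem 2, follow the measurement by the preparation of a coherent state of mean $\kappa\mathbf y$, padded with zero momenta in the homodyne case. The result is a Gaussian channel $\Phi^{(\kappa)}$. For any ensemble, the Holevo bound and data processing give

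$$I(\alpha:\mathbf y+\mathbf w/\kappa)\le\chi(\Phi^{(\kappa)})\le I(\alpha:\mathbf y),$$

where $\mathbf w$ is the standard Gaussian noise from heterodyning the prepared state.

Mutual information is lower semicontinuous, so $I(\alpha:\mathbf y)\le\liminf_{\kappa\to\infty}\chi(\Phi^{(\kappa)})$. Theorem 2 bounds each $\chi(\Phi^{(\kappa)})$ by its value for an invariant Gaussian ensemble, which is at most that ensemble's mutual information. Thus, over all allowed $\mathcal P$-separable ensembles,

$$\sup I(\alpha:\mathbf y)=\max_{\gamma,V}\ \frac12\log\frac{\det[T(\gamma+V)T^\top+Y_0]}{\det[T\gamma T^\top+Y_0]},\tag{23}$$

with the constraints and symmetry reduction of Theorem 2. Below, $a^+$ denotes $\max(a,0)$.

### A. Heterodyne decoding

Here $T=\sqrt\eta\,I$ and $Y_0=(1-\eta)V_{env}+I/2$. The rotations (14) are symmetries of $\Phi^{(\kappa)}$, so again $\gamma=I/2$. The maximization over $V$ is classical water-filling. The $p$ quadrature at $\xi$ has the same noise as the $q$ quadrature at $\pi-\xi$, so the separable capacity is

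$$F^{het}_{sep}=\frac1\pi\int_0^\pi\Big(\log\frac\mu{v(\xi)}\Big)^+d\xi,\qquad v(\xi)=\frac{1+\eta+(1-\eta)e^{2s\cos\xi}}2,\tag{24}$$

where $\mu$ is fixed by $\pi^{-1}\int_0^\pi(\mu-v)^+d\xi=\eta N$.

### B. Homodyne decoding

Here $T=\sqrt\eta\,(I\ \ 0)$ and $Y_0=(1-\eta)e^{s\Omega}/2$. Close the chain into a ring by adding the corner entries to $\Omega$. This changes $Y_0$ by $O(1)$ in trace norm, and both versions are at least $(1-\eta)e^{-2|s|}I/2$. Each log-determinant in Eq. (23) therefore changes by $O(1)$, uniformly in $\gamma$ and $V$, so the limit per use is unaffected.

On the ring, cyclic shifts and $p\mapsto-p$ are symmetries. An invariant product seed has covariance $\frac12\operatorname{diag}(e^\tau,e^{-\tau})$ on every use, with a common $\tau$. Water-filling gives

$$F^{hom}_{sep}=\max_{\cosh\tau\le2N+1}\frac1{2\pi}\int_0^\pi\Big(\log\frac\mu{v(\xi)}\Big)^+d\xi,\qquad v(\xi)=\frac{\eta e^\tau+(1-\eta)e^{2s\cos\xi}}2,\tag{25}$$

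where $\pi^{-1}\int_0^\pi(\mu-v)^+d\xi=\eta(2N+1-\cosh\tau)$.

Entangled inputs strictly exceed both (24) and (25). Start from the optimal separable ensemble, with $\tau=0$ in the heterodyne case, and give the normal mode $\xi$ the squeezing $\tau+\epsilon s\cos\xi$. Since $\int_0^\pi\cos\xi\,d\xi=0$, the energy changes by $O(\epsilon^2)$, which we recover by rescaling the modulation. The homodyne rate changes by

$$-\frac{\epsilon\,\eta e^\tau}{4\pi}\int_0^\pi s\cos\xi\,\Big(\frac1{v(\xi)}-\frac1\mu\Big)^+d\xi+O(\epsilon^2).$$

The heterodyne rate changes by twice this expression, evaluated with its own $v$ and $\mu$. In both cases $(1/v-1/\mu)^+$ is a nonincreasing, nonconstant function of $s\cos\xi$. Pairing $\xi$ with $\pi-\xi$ shows that the integral is negative. A small $\epsilon>0$ therefore gives a strict gain, at every $N>0$.

## VI. CONCLUSION

Gaussian encodings remain optimal for every Gaussian channel when the inputs must be separable over a given partition of the modes. For the memory channel of Ref. [1], this determines the capacity without entanglement under collective, heterodyne and homodyne decoding. In all three cases the advantage of entangled inputs, previously seen within Gaussian families, holds against every separable code.

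Two questions remain open. The $1/L$ law is proved only for $N>N_2$, although the case $L=1$ is solved at all energies. Our converses also concern vanishing error only, whereas Ref. [10] proves a strong converse for unrestricted codes under a photon-number cutoff.

## APPENDIX A

We prove Theorem 1. Entropy bounds that touch at a Gaussian seed are the basis of Refs. [9–11], and Ref. [11] also examines second variations at a regularized minimizer. Here we use only variations generated by the annihilation operators of the seed. Each acts within one block, so it respects the product constraint. Their sum can be evaluated in the Schmidt modes of the seed's output, where a two-mode estimate suffices.

### 1. A two-mode estimate

Let $\Psi=\sum_i\sqrt{p_i}\,|i\rangle|i\rangle$ be a unit vector in the Schwartz space of two bosonic systems, *out* and *env*. Complete the Schmidt vectors to orthonormal bases with a common index set, enlarging a Hilbert space if necessary. Set $p_i=0$ for the added vectors.

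For a complex affine function $L=L_{out}+L_{env}$ of the quadratures, put $u=L_{out}\Psi$ and $v=L_{env}\Psi$. For $\delta>0$ define

$$\begin{gathered}\mathcal D_\delta(L)=\sum_{ij}\ell_\delta(p_i,p_j)\operatorname{Re}\big[\overline{(u_{ij}+v_{ij})}\,(p_iu_{ij}+p_jv_{ij})\big],\\ \ell_\delta(p,p')=\int_\delta^\infty\frac{dt}{(p+t)(p'+t)}.\end{gathered}\tag{A1}$$

This is a Hermitian form in $L$, and it does not depend on how the constant term of $L$ is split. It vanishes if $L\Psi=0$, and it is nonnegative if $L_{out}=0$.

**Lemma.** *Let $b$ and $e$ be annihilation operators, possibly displaced, of an output mode and an environment mode. For $r>0$ put*

$$A=b\cosh r-e^\dagger\sinh r,\qquad B=e\cosh r-b^\dagger\sinh r,$$

*and let $\omega=-2\log\tanh r$ and $\sigma=\omega/\sinh(\omega/2)$. Then*

$$\mathcal D_\delta(A)+\mathcal D_\delta(B)\ge\sigma\operatorname{Re}\langle AB\rangle_\Psi-\tfrac14\sqrt\delta\,\Theta,\tag{A2}$$

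*where $\Theta=\operatorname{Tr}\sqrt{\rho_{out}}\,(b^\dagger b+bb^\dagger)+\operatorname{Tr}\sqrt{\rho_{env}}\,(e^\dagger e+ee^\dagger)$.*

*Proof.* Let $b_{ij}=\langle i|b|j\rangle$ and $e_{ij}=\langle i|e|j\rangle$. These are defined when $p_i+p_j>0$, since Schmidt vectors of positive weight have finite energy. The other pairs contribute nothing. Direct computation gives

$$\begin{aligned}\alpha&:=(A\Psi)_{ij}=\sqrt{p_j}\,b_{ij}\cosh r-\sqrt{p_i}\,\bar e_{ij}\sinh r,\\ \beta&:=\overline{(B\Psi)_{ji}}=\sqrt{p_j}\,\bar e_{ij}\cosh r-\sqrt{p_i}\,b_{ij}\sinh r,\\ \alpha'&:=\overline{(A^\dagger\Psi)_{ji}}=\sqrt{p_i}\,b_{ij}\cosh r-\sqrt{p_j}\,\bar e_{ij}\sinh r,\\ \beta'&:=(B^\dagger\Psi)_{ij}=\sqrt{p_i}\,\bar e_{ij}\cosh r-\sqrt{p_j}\,b_{ij}\sinh r.\end{aligned}$$

Write $\hat p=\sqrt{p_ip_j}$ and $\theta_\delta=2\hat p\,\ell_\delta(p_i,p_j)$. Equation (A1) and $AB=BA$ give

$$\begin{aligned}\mathcal D_\delta(A)+\mathcal D_\delta(B)&=\tfrac12\sum_{ij}\theta_\delta\operatorname{Re}(\bar\alpha\alpha'+\bar\beta\beta'),\\ \operatorname{Re}\langle AB\rangle&=\tfrac12\sum_{ij}\operatorname{Re}(\bar\beta\alpha'+\bar\alpha\beta').\end{aligned}$$

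Both sums converge absolutely. Put

$$T^\pm=\tfrac12|b_{ij}\pm\bar e_{ij}|^2,\qquad\Lambda^\pm=\hat p\cosh2r\mp\tfrac12(p_i+p_j)\sinh2r.$$

Then $\overline{(\alpha\pm\beta)}\,(\alpha'\pm\beta')=2\Lambda^\pm T^\pm$, and hence

$$\mathcal D_\delta(A)+\mathcal D_\delta(B)-\sigma\operatorname{Re}\langle AB\rangle=\tfrac12\sum_{ij}\big[(\theta_\delta-\sigma)\Lambda^+T^++(\theta_\delta+\sigma)\Lambda^-T^-\big].\tag{A3}$$

The second term in the bracket is nonnegative. If $\hat p=0$, so is the first, because $\theta_\delta=0$ and $\Lambda^+\le0$.

Suppose $\hat p>0$ and let $y=|\log(p_i/p_j)|$. Using $\coth2r=\cosh(\omega/2)$, we have

$$\theta_0-\sigma=\frac y{\sinh(y/2)}-\frac\omega{\sinh(\omega/2)},\qquad\Lambda^+=\hat p\sinh2r\,\Big(\cosh\frac\omega2-\cosh\frac y2\Big).$$

Both have the sign of $\omega-y$, so $(\theta_0-\sigma)\Lambda^+\ge0$.

It remains to bound the effect of $\delta$. Since $(p_i+t)(p_j+t)\ge(\hat p+t)^2$, we have $0\le\theta_0-\theta_\delta\le2\delta/(\hat p+\delta)$. Also $\Lambda^+\le\hat p$. Therefore

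$$\tfrac12(\theta_\delta-\sigma)\Lambda^+\ge-\frac{\hat p\,\delta}{\hat p+\delta}\ge-\frac{\sqrt\delta}4\big(\sqrt{p_i}+\sqrt{p_j}\big).$$

Insert this into Eq. (A3) and use $T^+\le|b_{ij}|^2+|e_{ij}|^2$. ∎

### 2. The stationarity condition

It suffices to prove Eq. (11) for pure product states. Indeed, entropy is concave, $H\ge0$, and the covariance of a mixture dominates the average covariance.

Composing $\Phi$ with the blockwise Gaussian unitary $(2\gamma)^{1/2}$, and transforming $H$ accordingly, we may take $\gamma=I/2$. Admissible matrices are traceless, so adding $\epsilon I$ to $H$ preserves stationarity. We may thus assume $H\ge\epsilon I$ and let $\epsilon\to0$ at the end. In terms of annihilation operators,

$$\mathbf x^\top H\mathbf x=\sum h_{ll'}a_l^\dagger a_{l'}+\operatorname{Re}\sum w_{ll'}a_la_{l'}+\text{const},\tag{A4}$$

where $w$ is symmetric and $\operatorname{Re}$ denotes the Hermitian part of an operator. Averaging over a global phase shows that $h\ge2\epsilon I$.

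Let $U$ be a dilation of $\Phi$. From now on the $a_l$ include the ancilla modes, input vectors include the ancilla vacuum, and operators before and after $U$ are identified through $U$.

By fact (b) we may assume that $U|0\rangle$ consists of two-mode squeezed vacua on pairs $(b_k,e_k)$, $k\le m$, and vacua on the modes $e_k$, $k>m$. The output is faithful, so every output mode belongs to a pair with $r_k>0$. Define $A_k,B_k,\omega_k,\sigma_k$ as in the Lemma. The families

$$\{a_l\}\qquad\text{and}\qquad\{A_k,B_k\}_{k\le m}\cup\{e_k\}_{k>m}\tag{A5}$$

are complete canonical sets of annihilators of the same Gaussian vector. They are therefore related by a unitary matrix. In particular,

$$W:=\sum_k\sigma_kA_kB_k+\sum w_{ll'}a_la_{l'}=\sum W_{ll'}a_la_{l'}$$

for some symmetric matrix $(W_{ll'})$.

By fact (a), the first variation of $f$ at the vacuum is that of $\sum_k\omega_k\langle b_k^\dagger b_k\rangle$. We have $b_k=A_k\cosh r_k+B_k^\dagger\sinh r_k$ and $\omega_k\sinh2r_k=\sigma_k$. Thus $\sum_k\omega_kb_k^\dagger b_k+\mathbf x^\top H\mathbf x$ equals $\operatorname{Re}W$ plus a constant and terms $a_l^\dagger a_{l'}$.

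Along the curves (3), $\langle a_l^\dagger a_{l'}\rangle=O(t^2)$. The derivative of $\langle a_la_{l'}\rangle$ ranges over all complex symmetric block-diagonal matrices on the input modes. Stationarity therefore says that $W_{ll'}=0$ whenever $l$ and $l'$ lie in the same block.

For a product vector $\psi$, let a tilde denote centering, as in $\tilde a_l=a_l-\langle a_l\rangle_\psi$. Then $\langle\tilde a_l\tilde a_{l'}\rangle=0$ if $l$ and $l'$ lie in different blocks, or if either is an ancilla mode. Hence every product vector satisfies

$$\sum_k\sigma_k\langle\tilde A_k\tilde B_k\rangle+\sum w_{ll'}\langle\tilde a_l\tilde a_{l'}\rangle=0.\tag{A6}$$

### 3. A regularized minimizer

Let $\zeta_\delta(p)=-(p+\delta)\log(p+\delta)+\delta\log\delta$ and $S_\delta(\rho)=\operatorname{Tr}\zeta_\delta(\rho)$. As $\delta\downarrow0$, $S_\delta$ increases to $S$. The function $\zeta_\delta$ is analytic near $[0,1]$ and vanishes at zero, so $S_\delta$ is smooth in trace norm. In an eigenbasis of $\rho$,

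$$S_\delta(\rho+\varrho)=S_\delta(\rho)+\operatorname{Tr}\zeta_\delta'(\rho)\varrho-\tfrac12\sum_{ij}\ell_\delta(p_i,p_j)|\varrho_{ij}|^2+o(\|\varrho\|_1^2).\tag{A7}$$

Fix a photon-number cutoff for each block, and let $\mathcal M$ be the compact set of product unit vectors obeying it. Let $\psi$ minimize

$$F_\delta(\psi)=S_\delta(\Phi(\psi))+\operatorname{Tr}HV_\psi$$

on $\mathcal M$. Let $\mathbf d$ be its mean, and put $Q=(\mathbf x-\mathbf d)^\top H(\mathbf x-\mathbf d)$. For every vector $\psi'$ we have $\langle Q\rangle_{\psi'}\ge\operatorname{Tr}HV_{\psi'}$, with equality at $\psi$. So $\psi$ also minimizes $S_\delta(\Phi(\cdot))+\langle Q\rangle$ on $\mathcal M$.

Put $\Psi=U\psi$ and $\mathcal H=\zeta_\delta'(\rho_{out})+Q-\text{const}$, with the constant chosen so that $\langle\mathcal H\rangle_\psi=0$. If an operator $T$ acts within one block and preserves its cutoff, then $(1+zT)\psi$, normalized, lies in $\mathcal M$ for small complex $z$. The first-order condition is

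$$\langle T\psi|\mathcal H\psi\rangle=0.\tag{A8}$$

Take $T=\tilde a_l$ for an input mode, and let $\phi=\tilde a_l\psi$, which is orthogonal to $\psi$. Write $U\phi=u+v$ as in Eq. (A1). To first order, the output changes by $z\operatorname{Tr}_{env}|u+v\rangle\langle\Psi|$ plus its adjoint. This partial trace has entries $\sqrt{p_j}\,(u_{ij}+v_{ij})$. Averaging the second-order condition over the phase of $z$ and using Eq. (A7), we get

$$0\le\langle\phi|\mathcal H|\phi\rangle-\sum_{ij}\ell_\delta(p_i,p_j)\,p_j\,|u_{ij}+v_{ij}|^2.\tag{A9}$$

We now rewrite the first term as a commutator. Since $\zeta_\delta'(\rho_{out})\Psi=\zeta_\delta'(\rho_{env})\Psi$, this vector lies in the domains of the quadratures of both systems, and

$$\big([\zeta_\delta'(\rho_{out}),\tilde a_l]\Psi\big)_{ij}=\big(\zeta_\delta'(p_i)-\zeta_\delta'(p_j)\big)u_{ij}=-\ell_\delta(p_i,p_j)(p_i-p_j)u_{ij}.\tag{A10}$$

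These components vanish for $i=j$, and $[Q,\tilde a_l]$ is linear in the centered quadratures. Hence $\langle[\mathcal H,\tilde a_l]\rangle_\psi=0$. Together with Eq. (A8) for $T=\tilde a_l$, this gives $\langle\tilde a_l^\dagger\psi|\mathcal H\psi\rangle=0$. Next,

$$\tilde a_l^\dagger\tilde a_l=\big(a_l^\dagger a_l-\overline{\langle a_l\rangle}\,a_l\big)-\langle a_l\rangle\,\tilde a_l^\dagger,$$

and the operator in parentheses preserves the cutoff. So $\langle\tilde a_l^\dagger\tilde a_l\psi|\mathcal H\psi\rangle=0$, which means that $\langle\phi|\mathcal H|\phi\rangle=\langle\phi|[\mathcal H,\tilde a_l]\psi\rangle$.

Substitute this and Eq. (A10) into Eq. (A9). Since $(p_i-p_j)u_{ij}+p_j(u_{ij}+v_{ij})=p_iu_{ij}+p_jv_{ij}$, the result is

$$\mathcal D_\delta(\tilde a_l)\le\operatorname{Re}\langle\tilde a_l^\dagger[Q,\tilde a_l]\rangle.$$

For ancilla modes both sides vanish. Summing over all $l$ and using Eq. (A4), we obtain

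$$\sum_l\mathcal D_\delta(\tilde a_l)\le-\sum h_{ll'}\langle\tilde a_l^\dagger\tilde a_{l'}\rangle-\operatorname{Re}\sum w_{ll'}\langle\tilde a_l\tilde a_{l'}\rangle.\tag{A11}$$

The left side is the trace of a Hermitian form, so it can be evaluated on the centered second family in (A5). The unpaired environment modes contribute nonnegative terms. The Lemma gives

$$\sum_l\mathcal D_\delta(\tilde a_l)\ge\operatorname{Re}\sum_k\sigma_k\langle\tilde A_k\tilde B_k\rangle-\tfrac14\sqrt\delta\sum_k\Theta_k.\tag{A12}$$

When Eqs. (A11) and (A12) are combined, the terms with two annihilators cancel by Eq. (A6). Using $h\ge2\epsilon I$, we are left with

$$2\epsilon\sum_l\|\tilde a_l\psi\|^2\le\tfrac14\sqrt\delta\sum_k\Theta_k.\tag{A13}$$

### 4. Removing the regularization

The $\Theta_k$ are bounded on $\mathcal M$. Indeed, the means are bounded there, and for $t$ modes with number operator $\hat n$ the Cauchy–Schwarz inequality gives

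$$\operatorname{Tr}\sqrt\rho\,(\hat n+1)\le\big[\operatorname{Tr}\rho\,(\hat n+1)^{2t+2}\big]^{1/2}\big[\operatorname{Tr}(\hat n+1)^{-2t}\big]^{1/2}.$$

The second factor is finite. The first is bounded for both marginals, because $U\mathcal M$ lies in the unit sphere of a finite-dimensional space of Schwartz vectors.

Let $\psi_\delta$ be minimizers, and take a convergent subsequence as $\delta\downarrow0$. By Eq. (A13), its limit is an eigenvector of every $a_l$. With a photon-number cutoff, the only such vector is the vacuum. For any $\psi\in\mathcal M$ and $\delta\le\delta'$,

$$S(\Phi(\psi))+\operatorname{Tr}HV_\psi\ge F_\delta(\psi)\ge F_\delta(\psi_\delta)\ge F_{\delta'}(\psi_\delta).$$

Let $\delta\downarrow0$ along the subsequence, and then let $\delta'\downarrow0$. The right side tends to $f(I/2)+\frac12\operatorname{Tr}H$. This proves Eq. (11) on $\mathcal M$.

Finally, truncate and renormalize each factor of an arbitrary finite-energy product vector. As the cutoffs grow, the vectors and their covariances converge, and the output energies stay bounded. By fact (c) the output entropies converge too. This proves Theorem 1. ∎

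## APPENDIX B

### 1. Coding

Write $\chi_n=\chi_{\mathcal P_n}(\mathcal L_n,nN)$. The Holevo bound and Fano's inequality show that no rate above $\liminf\chi_n/n$ is achievable, even if the energy is constrained only on average over the codebook.

For achievability, fix $0<N'<N$. Mixing an ensemble with the vacuum shows that $\chi_n':=\chi_{\mathcal P_n}(\mathcal L_n,nN')\ge(N'/N)\chi_n$. By Theorem 2, a Gaussian ensemble of product states attains $\chi_n'$.

Its outputs $\sigma_{\mathbf d}$ and their average $\bar\sigma$ are each unitarily equivalent to a product of $n$ thermal states. For a thermal state with eigenvalue ratio $e^{-\omega}$, the logarithm of the eigenvalue has variance $(\omega/2)^2/\sinh^2(\omega/2)\le1$. Chebyshev's inequality gives spectral projectors $\Pi_{\mathbf d}$ of $\sigma_{\mathbf d}$ and $\Pi$ of $\bar\sigma$, each of probability at least $1-n^{-1/3}$, such that

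$$\operatorname{Tr}\Pi_{\mathbf d}\le e^{S(\sigma_{\mathbf d})+n^{2/3}},\qquad\Pi\bar\sigma\Pi\le e^{-S(\bar\sigma)+n^{2/3}}\,\Pi.$$

The tests $T_{\mathbf d}=\Pi\,\Pi_{\mathbf d}\,\Pi$ satisfy $\operatorname{Tr}\bar\sigma T_{\mathbf d}\le e^{-\chi_n'+2n^{2/3}}$. The gentle measurement lemma gives $\mathbb E\operatorname{Tr}\sigma_{\mathbf d}T_{\mathbf d}\to1$. By the Hayashi–Nagaoka inequality [20], a random code with $\mathcal N$ words has expected average error at most

$$2\big(1-\mathbb E\operatorname{Tr}\sigma_{\mathbf d}T_{\mathbf d}\big)+4\mathcal N\,\mathbb E\operatorname{Tr}\bar\sigma T_{\mathbf d}.$$

For $\log\mathcal N\le\chi_n'-3n^{2/3}$, this is at most some $\epsilon_n\to0$.

By Markov's inequality, the expected fraction of words with energy at most $nN$ and error at most $\sqrt{\epsilon_n}$ is at least $1-N'/N-\sqrt{\epsilon_n}$. Keep these words in a code that attains this fraction, and then let $N'\uparrow N$. This proves Eq. (6).

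For the receivers of Section V, the information density of a Gaussian ensemble is a sum of at most $2n$ independent terms, each of variance at most one. Classical random coding and the same selection of words show that the rates computed there are achievable. The converse is again Fano's inequality.

### 2. The limit $n\to\infty$

The function $R_0(z,x)$ is continuous. It is strictly increasing and strictly concave in $x$, and it is $o(x)$ as $x\to\infty$, uniformly for $|z|\le2|s|$. Hence, for every $\epsilon>0$ and all sufficiently close $z,z'$ in this range,

$$|R_0(z,x)-R_0(z',x)|\le\epsilon(1+x)\qquad\text{for all }x\ge0.\tag{B1}$$

Divide $[0,\pi]$ into $n$ equal cells, so that the $k$th contains $\xi_k$. A feasible vector in Eq. (15) defines an allocation that is constant on cells. For large $n$, Eq. (B1) shows that the two values per use differ by at most $\epsilon(1+N)$. Conversely, averaging any allocation over each cell gives a feasible vector. By concavity and Eq. (B1), this loses at most $\epsilon(1+N)$. This proves Eq. (17) with a supremum.

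For $\lambda>0$, the maximizer $x_\lambda(\xi)$ of $R_0(2s\cos\xi,x)-\lambda x$ is unique and continuous in $(\lambda,\xi)$. Its mean decreases continuously from infinity to zero as $\lambda$ increases. At a value where the mean is $N$, the allocation $x_\lambda$ attains the supremum.

In Section V, the finite-$n$ rates and energy constraints are Riemann sums of functions continuous in $(\xi,\mu,\tau)$, with $\mu$ and $\tau$ in compact sets. They converge uniformly, which gives Eqs. (24) and (25).
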